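\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Segment representations with four slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  West conjectured in 1991 that every planar graph is the intersection
  graph of segments with four slopes such that parallel segments are
  disjoint. This is known to be true for $3$-colorable graphs and
  false in general. We show that it can only fail in the presence of
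  separating $4$-cycles: the conjecture holds for every plane graph
  without a separating induced $4$-cycle. In particular it holds for
  all $5$-connected planar graphs and for all planar graphs without
  induced $4$-cycles. More generally, a proper coloring of a planar
  graph with four slopes can be realized whenever no induced $4$-cycle
  carries the four slopes in their cyclic order. The coloring defines a
  uniquely solvable system of linear equations, whose solution is a
  possibly degenerate tiling of a triangle. We remove the degeneracies
  by changing the right-hand side and solving again. A dimension bound
  for stresses of plane frameworks shows that this iteration terminates.
\end{abstract}

\section{Introduction}

A \emph{segment system} is a finite family of closed line segments in
the plane. Its \emph{intersection graph} has the segments as vertices,
and two of them are adjacent if they have a common point. A segment
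system with intersection graph~$G$ is a \emph{segment representation}
of~$G$. We only deal with representations in which parallel segments
are disjoint. The slopes then form a proper coloring of~$G$, so a
representation needs at least as many slopes as~$G$ needs colors.
Graphs are finite and simple unless stated otherwise. A cycle of a
plane graph is \emph{separating} if there are vertices on both of its
sides.

Scheinerman~\cite{scheinerman} conjectured that every planar graph has
a segment representation. Chalopin and Gon\c{c}alves~\cite{CG} proved
this, and Gon\c{c}alves, Isenmann and Pennarun~\cite{GIP} found a
second proof. Neither proof bounds the number of slopes by a constant.
For planar graphs of small chromatic number the best possible bound is
known. Two slopes suffice in the bipartite case~\cite{HNZ,FOP}. Three
slopes suffice in the triangle-free case~\cite{castro} and, by a
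theorem of Gon\c{c}alves~\cite{three}, for all $3$-colorable planar
graphs.

West~\cite{west} conjectured that four slopes suffice for all planar
graphs. De Fraysseix and Ossona de Mendez~\cite{FO} constructed segment
representations from $4$-colorings in which no induced $4$-cycle uses
all four colors, but without control of the slopes. In 2020
Gon\c{c}alves~\cite{notfour} refuted the conjecture, using the signed
planar graphs of Kardo\v{s} and Narboni~\cite{KN} that are not
$4$-colorable. This leaves open for which planar graphs of chromatic
number four the conjecture is true. To our knowledge it was undecided
even for $5$-connected triangulations and for planar graphs without
$4$-cycles.

In this paper we settle these cases, and more generally the case of all
plane graphs without a separating induced $4$-cycle. We also show that
four slopes suffice in the theorem of de Fraysseix and Ossona de
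Mendez, under a weaker hypothesis on the coloring. Our condition is
sufficient but not necessary, and we do not determine the number of
slopes needed for arbitrary planar graphs.

The approach is the one that Felsner, Schrezenmaier and
Steiner~\cite{pentagon} use for contact representations with homothetic
pentagons, following Felsner's treatment of triangles~\cite{felsner}.
A coloring prescribes all slopes, and the remaining geometric data are
the unknowns of a square linear system. The system is shown to be
uniquely solvable, and the solution yields pieces which fit together to
a tiling. If the solution is not yet a representation, it tells how to
change the system for another round. Gon\c{c}alves~\cite{three} brought
this approach to segments with three slopes, where the equations state
that certain triples of lines are concurrent. We use equations of the
same kind. Related systems occur in Tutte's work on dissections into
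equilateral triangles~\cite{tutte} and in the tilings of Kenyon and
Sheffield~\cite{KS}.

In~\cite{pentagon} the obstacle is a negative variable, and termination
of the iteration is a conjecture. Here negative values do no harm,
since they only turn a triangle by~$\pi$. The obstacle is a zero, that
is, a point shared by too many segments. With four slopes some of these
coincidences are forced by the equations and others are accidental. Our
main work is to identify and resolve the forced ones and to prove that
the accidental ones can always be removed.

\subsection{The existence of representations with four slopes}

Fix any four distinct slopes. Number them $0,1,2,3$ in the order in
which a line takes them when it rotates clockwise. These numbers are
our colors, and we read them modulo~$4$. A \emph{coloring} of~$G$ is
always a proper coloring $\chi\colon V(G)\to\ZZ_4$.

\begin{definition}
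  A \emph{dart} is an induced $4$-cycle whose vertices have the colors
  $0,1,2,3$ in this cyclic order. A coloring is \emph{dart-free} if
  there is no dart.
\end{definition}

\begin{theorem}\label{thm:main}
  Let $\chi$ be a dart-free coloring of a planar graph~$G$. Then $G$
  has a segment representation in which the segment of each vertex~$v$
  has the slope~$\chi(v)$.
\end{theorem}

Colorings with three colors are dart-free, so Theorem~\ref{thm:main}
contains the result of~\cite{three}. The colorings considered
in~\cite{FO} are dart-free as well. To obtain further dart-free
colorings we use the Four Color Theorem~\cite{RSST}, which states that
every loopless planar multigraph has a proper coloring with four
colors. We combine it with the classical device of identifying opposite
vertices of a $4$-cycle, see~\cite{birkhoff}.

\begin{theorem}\label{thm:west}
  Every plane graph without a separating induced $4$-cycle has a
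  segment representation with at most four slopes in which parallel
  segments are disjoint.
\end{theorem}

\begin{proof}
  Components can be represented far from each other, so let the graph
  be connected. Then every induced $4$-cycle bounds a face. We process
  these faces one at a time and maintain a loopless plane multigraph.

  Let $abcd$ be the current boundary walk of the next face. If $a=c$ or
  $b=d$, we do nothing. Otherwise the four vertices are distinct. Edges
  $ac$ and~$bd$ would both run outside the face and cross, so we may
  assume that $a$ and~$c$ are not adjacent. We identify them through
  the face. This creates no loop and preserves the other faces.

  A $4$-coloring of the final multigraph gives a coloring of the
  original graph in which every induced $4$-cycle has two vertices of
  the same color. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
  West's conjecture holds for all $5$-connected planar graphs and for
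  all planar graphs without induced $4$-cycles.
\end{corollary}

A $5$-connected triangulation has a vertex of degree five and hence
contains an odd wheel. So for each of these triangulations four is the
exact number of slopes needed.

\section{Dart-Free Colorings}

In this section we first reduce the problem to triangulations. Then we
divide the faces into positive and negative ones and describe how the
negative faces are arranged.

\begin{lemma}\label{lem:extend}
  Let $G$ be a connected plane graph with at least one edge and with a
  dart-free coloring. Then $G$ is an induced subgraph of a plane
  triangulation to which the coloring extends as a dart-free coloring.
\end{lemma}

\begin{proof}
  Consider a face with boundary walk $v_1,\dotsc,v_m$, indexed
  cyclically, and a color~$k$. A \emph{ring avoiding~$k$} is a cycle of
  new vertices drawn in the face as follows. For each~$i$ it has a
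  vertex~$y_i$ joined to $v_i$ and~$v_{i+1}$, with a color different
  from $\chi(v_i)$, $\chi(v_{i+1})$ and~$k$. Between $y_{i-1}$
  and~$y_i$ it has a path~$Z_i$, all of whose vertices are joined
  to~$v_i$. If $y_{i-1}$ and~$y_i$ have different colors
  $\alpha,\beta$, then $Z_i$ has two vertices, colored $\beta,\alpha$.
  If both have the color~$\alpha$, then $Z_i$ has three vertices,
  colored $\beta,\alpha,\beta$ with
  $\beta\notin\{\alpha,\chi(v_i),k\}$. The coloring remains proper, the
  ring is an induced cycle of length at least six, and the faces
  between the walk and the ring are triangles.

  Inserting a ring creates no induced $4$-cycle. Indeed, a new
  $4$-cycle also contains an old vertex. Consider a maximal run of new
  vertices on it. If the run is a single vertex, its two neighbors on
  the cycle are some $v_i$ and~$v_{i+1}$, and they span a chord. If the
  run has two or three vertices, one of its ends lies in some~$Z_i$.
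  The old neighbor of this end is~$v_i$, and $v_i$ is also adjacent to
  the next vertex of the run. Again we have a chord.

  In each face of~$G$ we insert a ring avoiding~$1$, inside it a ring
  avoiding~$3$, and inside that a vertex of color~$3$ joined to the
  whole second ring. The result is a triangulation. A new induced
  $4$-cycle contains one of the central vertices, and the vertex
  opposite to it lies on the first ring. That vertex does not have the
  color~$1$, so the cycle is not a dart.
\end{proof}

\subsection{Positive and negative cycles}

For an edge~$uv$ let the \emph{step} $d(u,v)\in\{1,2,3\}$ be the
residue of $\chi(v)-\chi(u)$ modulo~$4$. Then $d(u,v)+d(v,u)=4$. The
\emph{weight} of a closed walk is the sum of its steps divided by~$4$,
which is a positive integer. In a closed walk of weight~$1$ all
vertices have different colors. In particular such a walk has length at
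most four, and it is a cycle if its length is at least three.

\begin{definition}
  A cycle of a colored plane graph is \emph{positive} if its
  counterclockwise traversal has weight~$1$. It is \emph{negative} if
  its clockwise traversal has weight~$1$.
\end{definition}

The two traversals of a triangle have weights $1$ and~$2$, so every
triangle is either positive or negative. An inner triangular face gets
the sign of its boundary.

Walk counterclockwise around a geometric triangle. At each corner the
slope turns clockwise by the inner angle, and the three inner angles
add up to~$\pi$. This gives the geometric meaning of the sign.

\begin{observation}\label{obs:orientation}
  If the sides of a geometric triangle have three of our slopes, then
  their colors, read counterclockwise, have weight~$1$.
\end{observation}

\subsection{Knots}

Among three different colors exactly two differ by~$2$. We always name
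the outer vertices $a_1,a_2,a_3$ of a colored triangulation so that
$d(a_1,a_2)=2$. The color that does not occur on them is the
\emph{missing color}.

\begin{definition}
  A plane triangulation with a dart-free coloring is \emph{reduced} if
  it has at least four vertices, its outer triangle is positive, and no
  negative triangle has a vertex in its interior.
\end{definition}

\begin{lemma}\label{lem:negative}
  A reduced triangulation has the following properties.
  \begin{enumerate}[(i)]
  \item A negative $4$-cycle encloses exactly two faces. Both are
    negative, and their common edge is the only chord of the cycle.
  \item A negative face shares an edge with at most one other negative
    face. Two negative faces with a common edge are bounded by a
    negative $4$-cycle.
  \item If a negative face contains an outer edge, then this edge
    is~$a_1a_2$, the third vertex has the missing color, and the face
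    shares no edge with another negative face.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) A negative $4$-cycle~$C$ carries the four colors in their cyclic
  order, so it has a chord. A chord forms two triangles with~$C$. Both
  have weight~$1$ when read in the order inherited from the clockwise
  traversal of~$C$. If the chord runs outside~$C$, one of the two
  triangles encloses the interior of~$C$ and the fourth vertex. Its
  inherited order is clockwise, so it is negative, a contradiction.
  Hence every chord runs inside~$C$, and there is exactly one. Both
  triangles are then negative and therefore faces.

  (ii) If we glue two closed walks along an edge which they use in
  opposite directions, the weight of the result is the sum of the two
  weights minus~$1$. Thus two adjacent negative faces give a clockwise
  $4$-cycle of weight~$1$. Gluing on a third negative face would give a
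  closed walk of weight~$1$ and length five.

  (iii) The clockwise traversal of any cycle uses an outer edge in the
  direction opposite to the counterclockwise traversal of the outer
  triangle. So it has step~$2$ on~$a_1a_2$ and step~$3$ on the other
  two outer edges. The clockwise steps of a negative triangle are
  $1,1,2$, and those of a negative $4$-cycle are $1,1,1,1$. Together
  with~(ii) this gives the first and the last assertion. If the third
  vertex had the color of~$a_3$, the face would be positive like the
  outer triangle.
\end{proof}

\begin{definition}
  The \emph{knots} of a reduced triangulation are the following
  subgraphs. A \emph{trivial knot} is an edge that lies on no negative
  face. A \emph{simple knot} is a negative face that shares no edge
  with another negative face. A \emph{double knot} consists of two
  negative faces with a common edge. The two vertices of a double knot
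  that are not on this edge are its \emph{tips}.
\end{definition}

By Lemma~\ref{lem:negative} every edge belongs to exactly one knot, and
every knot~$\kappa$ is the subgraph induced by its vertex
set~$V(\kappa)$. The colors at the ends of the common edge of a double
knot differ by~$2$, and a double knot contains no outer edge.

Each negative face will contribute one equation, which says that three
lines are concurrent. To force $m$ lines through a point one needs
$m-2$ such equations. By the next lemma only the knots have that many.

\begin{lemma}\label{lem:count}
  A reduced triangulation with $n$ vertices has exactly $n-3$ negative
  faces. If $F$ is a nonempty set of negative faces and $V(F)$ is the
  set of their vertices, then $|F|\le |V(F)|-2$. Equality holds only if
  $F$ is the set of faces of a knot.
\end{lemma}

\begin{proof}
  Let $H$ be a connected subgraph with at least one edge. For a
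  face~$\varphi$ of~$H$, the outer face included, let $w(\varphi)$ be
  the weight of the boundary walk that has~$\varphi$ on its left. Every
  edge is used once in each direction, so the weights add up
  to~$|E(H)|$. Euler's formula gives
  \begin{equation}\label{eq:euler}
    \sum_{\varphi}\bigl(w(\varphi)-1\bigr)=|V(H)|-2 .
  \end{equation}
  All summands are nonnegative. For the whole triangulation the
  positive faces contribute~$0$, and the negative faces and the outer
  face contribute~$1$. This proves the first statement.

  Now let $H$ be the union of the boundaries of the faces in~$F$.
  Suppose first that $H$ is connected. Each member of~$F$
  contributes~$1$ to~\eqref{eq:euler}, so $|F|\le|V(F)|-2$. In the case
  of equality the outer face of~$H$ has weight~$1$, so it is bounded by
  a negative cycle. By Lemma~\ref{lem:negative} this cycle encloses
  only faces of one knot, and $F$ consists of all faces of that knot.
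  If $H$ is not connected, summing over the components gives
  $|F|\le|V(F)|-4$.
\end{proof}

\section{The Construction}

We prove Theorem~\ref{thm:main} by induction, in a form that allows us
to place a representation into a small triangle of another one.

Let $\ell_1,\ell_2,\ell_3$ be lines with the slopes of $a_1,a_2,a_3$
that bound a triangle~$\Delta$, and let $O=\ell_1\cap\ell_2$. The lines
$\ell_1,\ell_2$ cut the plane into four quadrants. Their slopes
separate the other two slopes in the cyclic order. Hence the line
through~$O$ with the missing slope runs through the quadrant
of~$\Delta$ and the opposite quadrant, while the line through~$O$
parallel to~$\ell_3$ runs through the other two. A translate of either
of these two lines cuts a triangle from one of the two quadrants that
the line misses, and both quadrants can occur.

The \emph{back ray} of~$\Delta$ is the closed ray from~$O$ with the
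missing slope that lies in the quadrant opposite to~$\Delta$. It is
disjoint from~$\ell_3$. The two closed rays from~$O$ parallel
to~$\ell_3$ are the \emph{side rays}. Each of the three rays
meets~$\Delta$ only in~$O$.

\begin{theorem}\label{thm:induction}
  Let $T$ be a plane triangulation with a dart-free coloring~$\chi$,
  and let $\ell_1,\ell_2,\ell_3$ and~$\Delta$ be as above. Let $U$ be
  an open set containing~$\Delta$, let $\rho_1$ be the back ray, and
  let $\rho_2$ be either side ray. Then the inner vertices~$v$ of~$T$
  can be assigned segments of slope~$\chi(v)$ in
  $U\setminus(\rho_1\cup\rho_2)$ such that these segments and the full
  lines $\ell_1,\ell_2,\ell_3$ have the intersection graph~$T$.
\end{theorem}

The proof takes up the rest of this section. If $T$ has no inner
vertex, there is nothing to do. So let $T$ have at least four vertices,
and assume the theorem for all smaller triangulations. The statement
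does not change when we reflect the embedding of~$T$, so we may assume
that the outer triangle is positive.

Two triangles of~$T$ are nested or have disjoint interiors. Deleting
the interiors of all negative triangles therefore leaves a reduced
triangulation~$R$. Let $V$ be its vertex set and $n=|V|$. From now on
faces and knots are those of~$R$. The deleted vertices are
\emph{hidden}. For a negative face~$f$ let $T_f$ be the part of~$T$ on
and inside~$f$. It is an induced subgraph of~$T$ and a triangulation
with fewer vertices, so the induction hypothesis applies to it. For a
knot~$\kappa$ let $T_\kappa$ be the subgraph of~$T$ induced by
$V(\kappa)$ and the vertices hidden in the faces of~$\kappa$. Every
edge of~$T$ lies in some~$T_\kappa$.

\subsection{The system of linear equations}

For $v\in V$ let $n_v$ be a unit normal vector of the slope~$\chi(v)$.
A vector $h\in\RR^V$ assigns to each vertex the line
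\[
  \ell_v=\{p\in\RR^2:\langle n_v,p\rangle=h_v\}.
\]
For an edge $e=uv$ let $p_e=\ell_u\cap\ell_v$. For a vertex~$v$ let
$s_v$ be the convex hull of the points~$p_e$ of the edges at~$v$. This
is a segment on~$\ell_v$ or a single point. For a face $f=uvz$ let
$\Delta_f$ be the convex hull of $p_{uv},p_{vz},p_{zu}$. It is a
triangle or a single point, and it is a point if and only if the linear
form
\[
  \sigma_f(h)=\det\begin{pmatrix} n_u & n_v & n_z\\
                                  h_u & h_v & h_z\end{pmatrix}
\]
vanishes. Our system consists of the equations $\sigma_f(h)=0$ for all
negative faces~$f$ and three equations that prescribe the outer lines.

Read each face $uvz$, the outer one included, with the face on the
left. It defines the closed polygon $p_{zu}\to p_{uv}\to p_{vz}\to
p_{zu}$, whose three directed sides lie on $\ell_u$, $\ell_v$
and~$\ell_z$. For a fixed vertex~$v$, the sides on~$\ell_v$ of the
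faces around~$v$ join up to a closed walk~$W_v$. The image of~$W_v$
is~$s_v$.

\begin{lemma}\label{lem:cover}
  Let $h\in\RR^V$, and let $p$ be a point on none of the lines. The
  number of positive faces~$f$ with $p\in\Delta_f$ minus the number of
  negative faces~$f$ with $p\in\Delta_f$ is~$1$ if $p$ lies in the
  triangle of the three outer lines, and $0$ otherwise.
\end{lemma}

\begin{proof}
  The polygons of all faces consist of the same directed sides as the
  walks~$W_v$. Each~$W_v$ stays on a line, so it has winding number
  zero around~$p$. Hence the winding numbers of the polygons add up to
  zero. By Observation~\ref{obs:orientation} a nondegenerate polygon
  runs counterclockwise for a positive face, and clockwise for a
  negative face and for the outer face.
\end{proof}

In particular, for a solution of the system the triangles of the
positive faces tile~$\Delta$, though some of them may be points. We
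need the system with arbitrary right-hand sides.

\begin{lemma}\label{lem:solvable}
  For any prescribed values of $h_{a_1},h_{a_2},h_{a_3}$ and of
  $\sigma_f(h)$ for the negative faces~$f$ there is exactly one
  $h\in\RR^V$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:count} there are $n$ equations in $n$ unknowns.
  Consider a solution of the homogeneous system. The triangles of the
  outer face and of all negative faces are points. By
  Lemma~\ref{lem:cover} the same is true for the positive faces. Since
  the dual graph is connected, all points~$p_e$ coincide. They are at
  the origin because the outer lines pass through it. Hence $h=0$.
\end{proof}

\subsection{Models of knots}

In the solution of the system all lines of a knot pass through one
point. Near that point we have to insert the hidden vertices and to
separate the tips of a double knot. We prepare these local pictures
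first.

\begin{definition}
  Let lines be given for the vertices of a knot~$\kappa$. If $\kappa$
  is a double knot, let one tip and one direction on its line be
  \emph{marked}. A \emph{model} of~$\kappa$ represents the marked tip
  by a ray on its line that points in the marked direction, the other
  vertices of~$\kappa$ by their full lines, and each hidden vertex~$v$
  of~$T_\kappa$ by a segment of slope~$\chi(v)$. The intersection graph
  has to be~$T_\kappa$, and any two of these objects that meet have to
  cross in interior points.

  If $\kappa$ is a simple knot containing~$a_1a_2$, there is one more
  condition. Translate $\rho_1$ and~$\rho_2$ so that they start at the
  crossing of the lines of $a_1$ and~$a_2$. Then the third line and the
  hidden segments have to avoid both rays.
\end{definition}

Translations and dilations with a positive factor map models to models.
The values $\sigma_f$ of the faces of~$\kappa$ determine the lines
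of~$\kappa$ up to a common translation. Let $\Sigma_\kappa$ be the set
of those vectors $(\sigma_f)_{f\in\kappa}$ for which there is a model,
with respect to a given marking. Disjoint objects of a model have
positive distance, and all crossings are proper. So a model survives
small translations of the lines of~$\kappa$, with the same hidden
segments. In particular $\Sigma_\kappa$ is open.

\begin{lemma}\label{lem:models}
  For every knot and every marking, $\Sigma_\kappa$ is nonempty.
\end{lemma}

\begin{proof}
  We may ignore properness for the hidden segments, since they can be
  prolonged slightly at the end. Any two lines of the right slopes are
  a model of a trivial knot. For a simple knot~$f$ that does not
  contain~$a_1a_2$, choose three lines that bound a triangle and apply
  the induction hypothesis to~$T_f$.

  Let the knot be a negative face $f=a_1a_2y$. By
  Lemma~\ref{lem:negative} the vertex~$y$ has the missing color, so its
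  line is parallel to~$\rho_1$. Use $\ell_1,\ell_2$ for $a_1,a_2$, and
  choose~$\ell_y$ so that it cuts a triangle~$\Delta_f$ from the
  quadrant opposite to the one containing~$\rho_2$. Then $\rho_2$ is
  the back ray of~$\Delta_f$ and $\rho_1$ is one of its side rays. Both
  are disjoint from~$\ell_y$. The induction hypothesis for~$T_f$ gives
  hidden segments that avoid them.

  Finally consider a double knot with faces $f=yzu$ and $f'=yzv$, where
  $v$ is the marked tip. Let $\ell_y$ and~$\ell_z$ cross at the origin,
  and let $\rho$ be the ray from the origin in the marked direction.
  Choose~$\ell_u$ so that it cuts a triangle~$\Delta_f$ from the
  quadrant opposite to~$\rho$. Then $\rho$ is the back ray
  of~$\Delta_f$. By induction the hidden vertices of~$T_f$ have
  segments that avoid~$\rho$. Let $\delta>0$ be smaller than the
  distance from~$\rho$ to these segments and to~$\ell_u$.

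  Let $B$ be the open disc of radius~$\delta$ around the origin.
  Choose~$\ell_v$ so close to the origin that $\ell_y,\ell_z,\ell_v$
  bound a triangle inside~$B$. By induction the hidden vertices
  of~$T_{f'}$ have segments in~$B$. Represent~$v$ by the shortest
  closed ray in the marked direction that contains $\ell_v\cap B$. This
  ray and the segments in~$B$ stay within distance~$\delta$ of~$\rho$.
  So they avoid~$\ell_u$ and the hidden segments of~$T_f$, and we have
  a model.
\end{proof}

\subsection{Layouts}

Several knots may lie at the same point, and further segments may pass
through it. We separate them in rounds. The following definition
describes the state between two rounds.

\begin{definition}
  A \emph{layout} consists of a vector $h\in\RR^V$ with the outer lines
  $\ell_1,\ell_2,\ell_3$, a set of knots called \emph{settled}, and
  pairwise disjoint closed discs $D_\kappa\subseteq U$ for the settled
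  knots, with the following properties.
  \begin{enumerate}[(L1)]
  \item The lines of each unsettled knot~$\kappa$ pass through a common
    point~$p_\kappa$, which lies in none of the discs.
  \item For each settled knot~$\kappa$ the points~$p_e$ of its edges
    lie in the interior of~$D_\kappa$. This disc meets~$s_v$ only if
    $v\in V(\kappa)$, it meets~$\ell_i$ only if $a_i\in V(\kappa)$, and
    it meets $\rho_1\cup\rho_2$ only if $\kappa$ contains~$a_1a_2$.
  \item For each settled knot~$\kappa$ at most one of the segments
    $s_v$ with $v\in V(\kappa)$ has both ends outside~$D_\kappa$.
  \end{enumerate}
\end{definition}

For a point~$x$ let $V_x=\{v\in V: x\in s_v\}$. The point $x=p_\kappa$
of an unsettled knot is \emph{plain} if $V_x=V(\kappa)$. Since knots
are induced and edge-disjoint, no other knot has its point at~$x$ in
this case. A point of an unsettled knot that is not plain is
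\emph{crowded}.

\begin{lemma}\label{lem:points}
  Let $x$ be a point outside all discs of a layout.
  \begin{enumerate}[(i)]
  \item If $V_x$ is nonempty, then $x\in\Delta$.
  \item If $|V_x|\ge2$, then $x=p_\kappa$ for an unsettled
    knot~$\kappa$.
  \item If $x$ is plain, then none of the segments containing~$x$ is a
    single point, and at most one of them has~$x$ in its relative
    interior.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By \emph{tiles} we mean the nondegenerate triangles of the positive
  faces and the closure of the complement of~$\Delta$. The triangle of
  a negative face is a point or lies in a disc. So by
  Lemma~\ref{lem:cover} the tiles do not overlap outside the discs.

  A \emph{visit} of~$W_v$ at~$x$ is a maximal portion of the walk that
  is spent at~$x$. If $x$ is in the relative interior of~$s_v$, there
  are at least two visits. A visit either includes one of the
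  breakpoints~$p_e$ of the walk, or it takes place in the relative
  interior of a side. In the second case we call it \emph{flat}. The
  side then belongs to a tile that covers a half-disc around~$x$, and
  different flat visits at~$x$ belong to different tiles.

  (i) Suppose that $x\notin\Delta$ lies on a nondegenerate
  segment~$s_v$. Then $W_v$ has a flat visit at a nearby point
  outside~$\Delta$ and outside the discs. Its tile overlaps the outer
  tile, which is impossible. So if $x\notin\Delta$, then $s_v=\{x\}$
  for all $v\in V_x$, and $V_x$ contains all neighbors of its members.
  A nonempty~$V_x$ would be all of~$V$, but the segments of the outer
  vertices are nondegenerate.

  (ii) If $x$ is none of the points~$p_e$, then each vertex of~$V_x$
  has two flat visits at~$x$. Four half-discs would overlap. So $x=p_e$
  for some edge~$e$, and the knot of~$e$ is unsettled by~(L2).

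  (iii) Let $x=p_\kappa$, and let $f$ be a positive face or the outer
  face containing an edge of~$\kappa$. If its triangle were a point,
  all three vertices of~$f$ would lie in $V_x=V(\kappa)$. They would
  then span a negative face of~$\kappa$, but in~$R$ no two faces have
  the same vertex set. So $f$ gives a tile with a corner at~$x$. Every
  vertex of~$\kappa$ lies on such a face, and hence its segment is
  nondegenerate. Moreover, the corner leaves room for at most one flat
  visit at~$x$.

  Let $v\in V(\kappa)$. The edges~$e$ at~$v$ with $p_e=x$ are those
  of~$\kappa$. They are consecutive around~$v$, with faces of~$\kappa$
  between them, so they belong to a single visit. If $x$ is interior
  to~$s_v$, there is a second visit, which has to be flat. This can
  happen for at most one~$v$.
\end{proof}

The next lemma is the reason why the iteration makes progress. It says
that the equations of the unsettled knots cannot hold all crowded
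points together. The proof uses Maxwell's correspondence between
stresses and liftings~\cite{maxwell}, and we include the part we need.

\begin{lemma}\label{lem:progress}
  Consider a layout without plain points whose set~$X$ of crowded
  points is nonempty. Let $M$ be the space of all $g\in\RR^V$ with
  $g_{a_1}=g_{a_2}=g_{a_3}=0$ and $\sigma_f(g)=0$ for all faces~$f$ of
  unsettled knots. Let $M'$ consist of those $g\in M$ for which, for
  every $x\in X$, the lines that $g$ assigns to~$V_x$ have a common
  point. Then $M'$ is a proper subspace of~$M$.
\end{lemma}

\begin{proof}
  Define $\widehat M$ and $\widehat M'$ in the same way, but without
  the condition on the outer vertices. Both contain~$h$ and the vectors
  $(\langle n_v,q\rangle)_{v\in V}$ with $q\in\RR^2$. The outer lines
  of~$h$ are not concurrent, so linear combinations of these vectors
  take all values on $a_1,a_2,a_3$. Hence it suffices to prove
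  $\dim\widehat M'<\dim\widehat M$.

  Let $N_x$ be the number of negative faces~$f$ with $\Delta_f=\{x\}$.
  By Lemma~\ref{lem:solvable},
  \[
    \dim\widehat M=n-\sum_{x\in X}N_x .
  \]
  For $x\in X$ the set~$V_x$ properly contains the vertex set of every
  knot at~$x$. In particular $|V_x|\ge3$, and Lemma~\ref{lem:count}
  gives
  \begin{equation}\label{eq:sparse}
    N_x\le|V_x|-3 .
  \end{equation}

  Each~$V_x$ contains two vertices of different colors, so a common
  point of its lines is unique. Thus $\widehat M'$ is isomorphic to the
  space of solutions $(g,(q_x)_{x\in X})$ of the equations
  $\langle n_v,q_x\rangle-g_v=0$, where $x\in X$ and $v\in V_x$. The
  linear dependencies among these equations form the space~$\Omega$ of
  all families $(\omega_{x,v})$ with
  \begin{equation}\label{eq:stress}
    \sum_{x\in X\cap s_v}\omega_{x,v}=0\quad(v\in V),\qquad\qquad
    \sum_{v\in V_x}\omega_{x,v}\,n_v=0\quad(x\in X).
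  \end{equation}
  Consequently
  \begin{equation}\label{eq:dim}
    \dim\widehat M'=n+2|X|-\sum_{x\in X}|V_x|+\dim\Omega .
  \end{equation}
  Call the part of a segment~$s_v$ between two consecutive points
  of $X\cap s_v$ a \emph{bar}.

  \begin{claim}\label{claim:plane}
    The bars are the edges of a plane graph with vertex set~$X$.
  \end{claim}

  \begin{proof}
    Consider two bars on the segments of different vertices. A common
    point outside the discs belongs to~$X$ by
    Lemma~\ref{lem:points}(ii), so it is an end of both bars. The ends
    of a bar lie outside all discs. So if a bar on~$s_v$
    meets~$D_\kappa$, then $v\in V(\kappa)$ and both ends of~$s_v$ lie
    outside~$D_\kappa$. By~(L3) this happens for at most one~$v$. Hence
    the two bars do not meet inside a disc.
  \end{proof}

  \begin{claim}\label{claim:stress}
    $\dim\Omega\le|X|-1$.
  \end{claim}

  \begin{proof}
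    Let $\omega\in\Omega$. Direct each line~$\ell_v$ so that $n_v$
    points to its left, and let $x_1,\dotsc,x_r$ be the points of
    $X\cap s_v$ in this direction. Give the bar $x_ix_{i+1}$ the value
    $\tau=\omega_{x_1,v}+\dotsb+\omega_{x_i,v}$.

    We assign an affine function to each face of the plane graph of
    Claim~\ref{claim:plane}. The unbounded face gets the zero function.
    When we cross a bar on~$s_v$ with value~$\tau$ from right to left,
    we add $\tau\cdot(\langle n_v,p\rangle-h_v)$. By the first equation
    in~\eqref{eq:stress}, a small counterclockwise loop around
    $x\in X$ adds
    \[
      \sum_{v\in V_x}\omega_{x,v}\,\langle n_v,p-x\rangle ,
    \]
    and by the second equation this is zero. So the assignment is well
    defined. The functions agree along the bars and form a continuous
    function~$Z$ on the plane. It depends linearly on~$\omega$, and it
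    determines all values~$\tau$ and hence~$\omega$.

    Every bounded face has three noncollinear points of~$X$ on its
    boundary. So $Z$ is determined by its values on~$X$. At a vertex of
    the convex hull of~$X$ the value is zero. The claim follows.
  \end{proof}

  Combining \eqref{eq:sparse}, \eqref{eq:dim} and
  Claim~\ref{claim:stress} we get
  \[
    \dim\widehat M'\le n+2|X|-\sum_{x\in X}(N_x+3)+|X|-1
    =\dim\widehat M-1 . \qedhere
  \]
\end{proof}

\subsection{The iteration}

We say that a settled knot~$\kappa$ is \emph{modeled} if its current
lines admit a model whose hidden segments lie in the interior
of~$D_\kappa$. For a double knot we also require that the ray starts in
the interior of~$D_\kappa$, and that the marked tip is an inner
vertex~$v$ such that $s_v$ has one end in~$D_\kappa$ and leaves the
disc in the marked direction.

The ends of the segments are among the points~$p_e$, and none of these
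lies on the boundary of a disc. Therefore (L2), (L3) and the property
of being modeled all survive sufficiently small changes of the inner
coordinates of~$h$.

\begin{lemma}\label{lem:iteration}
  There is a layout in which all knots are settled and modeled.
\end{lemma}

\begin{proof}
  Start with the solution~$h$ of the system, which exists by
  Lemma~\ref{lem:solvable}, and with no settled knots. This is a
  layout. Given a layout in which all settled knots are modeled and
  some knot is unsettled, we perform a round of three steps.

  \medskip\noindent\emph{Step 1: settle the knots at plain points.}
  Let $x=p_\kappa$ be plain. By Lemma~\ref{lem:points}(i) we have
  $x\in\Delta\subseteq U$. The segment~$s_{a_i}$ contains the side
  $\Delta\cap\ell_i$, so $x\in\ell_i$ implies $a_i\in V(\kappa)$. If
  $x\in\rho_1\cup\rho_2$, then $x=O$ and $\kappa$ contains~$a_1a_2$.
  Hence a sufficiently small disc~$D_\kappa$ around~$x$ satisfies~(L2).
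  It satisfies~(L3) by Lemma~\ref{lem:points}(iii). We choose these
  discs disjoint from each other, from the old discs and from the
  crowded points, and so small that each contains no end of a segment
  other than its center. We call the knots settled in this step
  \emph{new}. The result is a layout without plain points.

  If $\kappa$ is a new double knot, then by Lemma~\ref{lem:points}(iii)
  one of its tips~$v$ has a nondegenerate segment that ends at~$x$. We
  mark~$v$ and the direction in which $s_v$ leaves~$x$. The vertex~$v$
  is inner. Otherwise $x$ would be a corner of~$\Delta$, and $\kappa$
  would contain an outer edge.

  \medskip\noindent\emph{Step 2: choose a new right-hand side.}
  Let $X$ be the set of crowded points, and define $M$ as in
  Lemma~\ref{lem:progress}. By Lemma~\ref{lem:solvable} the
  values~$\sigma_f(g)$ for the faces~$f$ of the settled knots are free
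  coordinates on~$M$. By Lemma~\ref{lem:models} the vectors $g\in M$
  with $(\sigma_f(g))_{f\in\kappa}\in\Sigma_\kappa$ for all new
  knots~$\kappa$ therefore form a nonempty open subset of~$M$. We
  choose~$g$ in this set. If $X$ is nonempty, we choose it outside the
  proper subspace~$M'$ of Lemma~\ref{lem:progress}.

  \medskip\noindent\emph{Step 3: replace $h$ by $h+tg$ for a
    sufficiently small $t>0$.}
  The outer lines do not move, and the lines of each unsettled knot
  remain concurrent. So we still have a layout, and the old settled
  knots are still modeled. For a new knot~$\kappa$, the lines
  of~$\kappa$ under $h+tg$ are the images of its lines under~$g$ by the
  map $p\mapsto p_\kappa+tp$. This map carries a model for~$g$ to a
  model for $h+tg$, whose hidden segments and ray origin tend to the
  center of~$D_\kappa$ as $t\to0$. So the new knots are modeled as
  well.

  \medskip
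  For termination consider the set~$I$ of pairs $(\kappa,v)$ such that
  $\kappa$ is unsettled and $p_\kappa\in s_v$. For small~$t$ a round
  adds no pair to~$I$. If there is a new knot, its pairs leave~$I$.
  Otherwise $X$ is nonempty and $g\notin M'$. Then for some $x\in X$
  the lines of~$V_x$ are no longer concurrent after Step~3. For a
  knot~$\kappa$ that was at~$x$, some pair $(\kappa,v)$ with $v\in V_x$
  leaves~$I$. So $I$ shrinks in every round, and eventually all knots
  are settled.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:induction}]
  Take the layout of Lemma~\ref{lem:iteration}. Represent the outer
  vertices by their full lines and the hidden vertices by their
  segments in the models. For an inner vertex~$v$ of~$R$ start
  with~$s_v$. For each knot~$\kappa$ containing~$v$, replace
  $s_v\cap D_\kappa$ by the part of~$D_\kappa$ covered by the line or
  ray of~$v$ in the model of~$\kappa$. This can only change~$s_v$ at
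  its ends, and the result is again a segment on~$\ell_v$.

  By Lemma~\ref{lem:points}(ii) no two of the segments~$s_v$ meet
  outside the discs. By Lemma~\ref{lem:points}(i) their parts outside
  the discs lie in~$\Delta$, where $\ell_i$ agrees with~$s_{a_i}$. The
  outer lines cross each other inside discs. So no two of our objects
  meet outside the discs. Inside~$D_\kappa$ we see only the model
  of~$\kappa$, by~(L2), and all crossings of that model lie in the
  disc. Every edge of~$T$ lies in some~$T_\kappa$, and each~$T_\kappa$
  is an induced subgraph. Hence the intersection graph is~$T$.

  The segments of the inner vertices lie in the union of~$\Delta$ and
  the discs, which is contained in~$U$. The rays $\rho_1,\rho_2$ meet
  this union only in the disc of the knot containing~$a_1a_2$. If this
  knot is trivial, no inner vertex appears in its disc. Otherwise its
  model avoids the two rays by definition.
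\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We may assume that $G$ is connected and has an edge. Extend it to a
  triangulation~$T$ by Lemma~\ref{lem:extend} and apply
  Theorem~\ref{thm:induction} with $U=\RR^2$. Replace the three outer
  lines by sufficiently long segments and delete the segments of the
  vertices that are not in~$G$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:west} shows that a counterexample to West's conjecture
has a separating induced $4$-cycle in each of its plane embeddings. By
the example in~\cite{notfour} the hypothesis cannot simply be dropped.
Theorem~\ref{thm:main} is not a characterization, however. For
instance, a single dart can be represented by the four sides of a
nonconvex quadrilateral.

Our construction uses the absence of darts only through
Lemma~\ref{lem:negative}. Without it a negative $4$-cycle could enclose
further vertices and have no chord. It would then give equality in
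Lemma~\ref{lem:count}, so the equations would force its lines through
one point, and we have no model for such a configuration. Further
progress with this method therefore depends on finding colorings that
avoid such cycles. The Four Color Theorem provides them for cycles that
bound faces, but our argument does not reach separating ones. We close
with two questions that are not answered here.

\begin{problem}
  Does every planar graph of maximum degree four have a dart-free
  coloring?
\end{problem}

\begin{problem}
  Does every planar graph have a segment representation with five
  slopes in which parallel segments are disjoint?
\end{problem}

A positive answer to the first question would prove West's conjecture
for that class by Theorem~\ref{thm:main}. A positive answer to the
second would be best possible by~\cite{notfour}.

\end{document}
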